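\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\journal{\quad}
\newcommand{\mf}{\mathbf}
\newcommand{\mm}{\mathrm}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nl}{\nabla_{\!\ell}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\tn}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{On Anomalous Dissipation of Three-Dimensional Gravity\\
Driven Viscous Flows in a Slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy dissipated by the Rayleigh--Taylor instability of a
nonhomogeneous incompressible fluid between two no-slip plates, as the viscosity
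$\mu$ tends to zero. Suppose that the steady density increases with height at some
level and is analytic near that level. We construct perturbations of size $\delta$
whose dissipation rate, at the escape time $\Lambda^{-1}\ln(1/\delta)$, is bounded
below by a positive constant independent of both $\delta$ and $\mu$. Gravity is the
only force, the dissipation takes place away from the plates, and the perturbations
may tend to zero in $C^\infty$. The logarithmic time scale is optimal, and no such
behavior occurs when the steady density is nonincreasing. The proof follows a family
of fingers of width $\sqrt\mu$ up to an amplitude of order one, by means of analytic
estimates that are uniform in $\mu$.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:01}

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\mathbb T^2\times(0,1)$. A
nonhomogeneous incompressible viscous fluid which fills $\Omega$ and moves under
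uniform gravity obeys
\begin{equation}\label{0101}\left\{\begin{array}{l}
\rho_t+\mf u\cdot\nabla\rho=0,\\[1mm]
\rho\mf u_t+\rho\mf u\cdot\nabla\mf u+\nabla p=\mu\Delta\mf u-g\rho\mf e_3,\\[1mm]
\mm{div}\,\mf u=0.\end{array}\right.
\end{equation}
Here $\rho$, $\mf u$ and $p$ are the density, velocity and pressure, $\mu>0$ is the
viscosity, $g>0$ is the gravitational constant and $\mf e_3=(0,0,1)$. Every profile
$\bar\rho=\bar\rho(x_3)$ with
\begin{equation}\label{0102}
\bar\rho\in C^\infty([0,1]),\qquad \min\bar\rho>0
\end{equation}
gives a steady-state $(\bar\rho,\mf 0)$. We write $\varrho=\rho-\bar\rho$ and impose
\begin{equation}\label{0103}
(\varrho,\mf u)|_{t=0}=(\varrho_0,\mf u_0),\qquad \mf u|_{\partial\Omega}=\mf 0 .
\end{equation}
Initial data are always assumed to satisfy $\mm{div}\,\mf u_0=0$ and
$\mf u_0|_{\partial\Omega}=\mf 0$, with $\rho_0=\bar\rho+\varrho_0$ bounded above and
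bounded away from zero.

If $\bar\rho'>0$ somewhere, heavy fluid lies above light fluid, and the steady-state
is subject to the Rayleigh--Taylor (RT) instability \cite{Ray}. Hwang and Guo
\cite{HG} proved nonlinear instability for inviscid fluids. F.~Jiang and S.~Jiang
\cite{JJ} treated viscous fluids in bounded domains. For fixed $\mu$ and
$\inf\bar\rho'>0$, they found perturbations of size $\delta$ that reach a fixed size
at an escape time of order $\ln(1/\delta)$. We refer to \cite{J} for an improvement,
to \cite{LWZ} for unstable manifolds in the inviscid case, and to \cite{JW} for the
long-time behavior at fixed viscosity in two dimensions.

These results say that the fluid leaves the steady-state. They do not say what
becomes of the potential energy that it releases when $\mu$ is small. Experiments,
simulations and the phenomenology of RT turbulence \cite{BM} indicate that a definite
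part of it is dissipated, at a rate $\mu\|\nabla\mf u\|_{L^2}^2$ which does not vanish
with $\mu$. This property is called anomalous dissipation. On the rigorous side,
upper bounds for RT mixing are known \cite{KMW}, and convex integration yields
dissipative weak solutions of the inviscid equations \cite{GKS,GK}. Those solutions
are not known to be limits of viscous flows. For homogeneous fluids, anomalous
dissipation has been obtained with the help of specially designed external forces,
see for instance \cite{BDL,CP}. We know of no earlier proof that the RT instability
of \eqref{0101} dissipates energy at a rate independent of $\mu$. The purpose of this
paper is to give one.

We first fix the notion of solution. Norms without a specified domain are taken over
$\Omega$. A \emph{weak solution} is a distributional solution of \eqref{0101},
\eqref{0103} with $\rho\in L^\infty$ and $\mf u\in L^\infty(0,T;L^2)\cap
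L^2(0,T;H^1_0)$ for all $T$, which satisfies
\begin{equation}\label{0104}
\frac12\int_\Omega\rho|\mf u|^2(t)\dd\mf x+\mu\int_0^t\|\nabla\mf u\|_{L^2}^2\dd s
\le\frac12\int_\Omega\rho_0|\mf u_0|^2\dd\mf x
-g\int_0^t\!\!\int_\Omega\varrho u_3\dd\mf x\dd s .
\end{equation}
We shall use two classical facts.
\begin{enumerate}
\item[(F1)] Weak solutions exist. Their density is a renormalized solution of the
transport equation, and $\rho(t)$ is equimeasurable with $\rho_0$
\cite[Chapter 2]{L}.
\item[(F2)] Smooth planar data, that is, data independent of $x_2$ with vanishing
second velocity component, generate a global strong solution \cite{LS,AKM}. Every
weak solution with the same data coincides with it \cite[Chapter 2]{L}.
\end{enumerate}

Our main result is the following.

\begin{thm}[Anomalous dissipation]\label{thm:0101}
Let $\bar\rho$ satisfy \eqref{0102}. Assume that for some $z_0\in(0,1)$,
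\begin{equation}\label{0105}
\bar\rho'(z_0)>0\quad\mbox{and}\quad\bar\rho\mbox{ is real analytic near }z_0 ,
\end{equation}
and let $0<\Lambda<\sqrt{g\bar\rho'(z_0)/\bar\rho(z_0)}$. Then there are
$\varepsilon>0$ and a closed interval $I\subset(0,1)$ with the following property.

Given integers $N,s\ge1$, there are $C,\mu_0>0$ such that for every
$\mu\in(0,\mu_0)$ and every $\delta\in[\mu^N,e^{-\Lambda}]$ there exist smooth initial
data with
\begin{equation}\label{0106}
\|(\varrho_0,\mf u_0)\|_{C^k}\le C\delta\mu^{-k/2},\qquad 0\le k\le s,
\end{equation}
for which the weak solution of \eqref{0101}, \eqref{0103} is unique and strong. With
$T^\delta:=\Lambda^{-1}\ln(1/\delta)$, it satisfies
\begin{equation}\label{0107}
\|(\varrho,\mf u)(t)\|_{L^\infty}\le Ce^{\Lambda(t-T^\delta)}
\quad\mbox{for }0\le t\le T^\delta,
\end{equation}
and for every $t\in[T^\delta-1,T^\delta]$,
\begin{equation}\label{0108}
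\mu\int_{\mathbb T^2\times I}|\nabla\mf u(t)|^2\dd\mf x\ge\varepsilon,\qquad
-\int_\Omega\varrho u_3(t)\dd\mf x\ge\varepsilon .
\end{equation}
\end{thm}

The point is that $\varepsilon$ and $T^\delta$ do not depend on $\mu$. By the second
inequality in \eqref{0108}, the theorem contains instability in the sense of Hadamard,
uniformly in the viscosity. The first inequality gives the following anomaly.

\begin{cor}\label{cor:0101}
Under the assumptions of Theorem \ref{thm:0101}, let $T_\mu\to\infty$ as $\mu\to0$,
however slowly. Then there are smooth data $(\varrho_0^\mu,\mf u_0^\mu)$ tending to
zero uniformly, whose solutions satisfy
\[
\liminf_{\mu\to0}\ \mu\int_0^{T_\mu}\|\nabla\mf u^\mu\|_{L^2}^2\dd t\ge\varepsilon .
\]
If $T_\mu/\ln(1/\mu)\to\infty$, the data can be chosen to tend to zero in
$C^\infty(\overline\Omega)$.
\end{cor}

\begin{rem}
Since $I$ is at a positive distance from the plates, the dissipation in \eqref{0108}
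is not a boundary layer effect. The velocities that we construct are bounded and
oscillate rapidly with zero mean, so they tend weakly to zero as $\mu\to0$. On the
other hand,
$\frac{\mm d}{\mm dt}\int\rho x_3\dd\mf x=\int\varrho u_3\dd\mf x\le-\varepsilon$ on
$[T^\delta-1,T^\delta]$. Hence no weak limit of the solutions on this shifted time
interval solves the inviscid equations.
\end{rem}

We now describe the proof. Vertical fingers of width $\ell\sim\sqrt\mu$ grow at a rate
of order one, and once their amplitude is of order one, so is their dissipation. In an
unbounded fluid of Boussinesq type with linear stratification, such fingers are exact
solutions, known as elevator modes \cite{BN,Cal}. In our setting they must vary with
height, and this creates two difficulties.

First, the velocity gradient is of order $1/\ell$, so a direct energy estimate of the
error loses a factor $\exp(C/\ell)$. The bootstrap arguments of \cite{HG,JJ}, and the
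higher-order expansions of Grenier \cite{G}, then stop while the amplitude is still
small with $\ell$. The limit $\ell\to0$ is a hydrostatic system, and such systems are
in general ill-posed in Sobolev spaces \cite{R}. It is therefore natural to use
analyticity, as in \cite{PZZ}.

Second, the fingers must be concentrated where $\bar\rho'>0$, which is incompatible
with a uniform radius of analyticity. We use a radius $m(x_3)$ which is of order one
inside $I$ and of order $\ell$ outside, and which is made to vanish at the plates as
in \cite{NN}. The same function $m$ serves as a weight that forces the solution to be
small wherever the radius is small.

The error is then expanded in terms that grow like $e^{j\Lambda t}$. The linear problem
gains a factor $1/j$ on the $j$-th term, which pays for the derivative lost by the
nonlinearity. This device is borrowed from the work of Grenier and Nguyen on Prandtl
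layers \cite{GN}. What has to be established here is a set of linear and nonlinear
estimates for it that hold uniformly in $\ell$, with variable density, a degenerating
radius and no-slip walls.

The time scale and the sign condition in Theorem \ref{thm:0101} are both necessary.
This follows from standard energy arguments, which we record for completeness.

\begin{thm}[Absence of anomalous dissipation]\label{thm:0102}
Let $\bar\rho$ satisfy \eqref{0102}, and let $(\rho,\mf u)$ be a weak solution.
\begin{enumerate}
\item[(1)] There is a constant $C$, depending only on $g$, $\bar\rho$ and the upper and
lower bounds of $\rho_0$, such that for all $T>0$,
\[
\mu\int_0^T\|\nabla\mf u\|_{L^2}^2\dd t\le Ce^{CT}\|(\varrho_0,\mf u_0)\|_{L^2}^2 .
\]
\item[(2)] If $\bar\rho'\le0$ on $[0,1]$, then
\[
\mu\int_0^\infty\|\nabla\mf u\|_{L^2}^2\dd t\le
\frac12\|\sqrt{\rho_0}\,\mf u_0\|_{L^2}^2+2g\|\varrho_0\|_{L^1}.
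\]
\end{enumerate}
\end{thm}

Thus a perturbation of size $\delta$ needs a time of order $\ln(1/\delta)$ to
dissipate a fixed amount of energy. Moreover, for analytic profiles, vanishing
perturbations can produce anomalous dissipation if and only if $\bar\rho'>0$ somewhere.

\begin{rem}
Our perturbations depend on $\mu$, and we make no claim about generic ones. We do not
treat containers with no-slip side walls, which are allowed in \cite{JJ}. Nor do we
treat the sharp interface, for which Theorem \ref{thm:0102}(1) does not apply and an
anomaly is expected already in bounded time.
\end{rem}

Section \ref{sec:02} introduces the rescaled problem and the weights, and Section
\ref{sec:03} constructs approximate solutions. Sections \ref{sec:04} and \ref{sec:05}
contain the linear and nonlinear estimates. Theorems \ref{thm:0101} and
\ref{thm:0102} are proved in Sections \ref{sec:06} and \ref{sec:07}.

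\section{The rescaled problem}\label{sec:02}

\subsection{Choice of the parameters}

We write $z=x_3$. For $\nu\ge0$ and $z$ near $z_0$, let $\lambda(z)$ be the positive
root of
\begin{equation}\label{0201}
\bar\rho\lambda^2+\nu\lambda=g\bar\rho' .
\end{equation}
For $\nu=0$ we have $\lambda(z_0)>\Lambda$. By continuity we can fix $\nu_0,\eta>0$ and
$\Lambda_1>\Lambda$ with the following properties. The complex disc
$\mathcal U=\{|z-z_0|\le6\eta\}$ meets the real axis inside $(0,1)$. For all
$\nu\in[\nu_0,2\nu_0]$, the functions $\bar\rho$ and $\lambda$ are holomorphic near
$\mathcal U$, and
\begin{equation}\label{0202}
\mm{Re}\,\lambda\ge\Lambda_1,\qquad\mm{Re}(\bar\rho\lambda)\ge c,\qquad
\mm{Re}(\bar\rho\lambda^2)\ge c\quad\mbox{on }\mathcal U
\end{equation}
for some $c>0$. We set $I=[z_0-\eta,z_0+\eta]$. For small $\mu$ we choose $\ell$ so that
\[
1/\ell\in\mathbb N,\qquad \nu:=\mu/\ell^2\in[\nu_0,2\nu_0].
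\]

The construction involves a large constant $K$, a radius $\sigma_0$, an integer $J$, an
amplitude $a$ and an integer $M$. They will be fixed in this order, and only $M$ will
depend on $N$. Finally $\ell$ is taken small, depending on all of them. Constants
$C,c>0$ are independent of $\ell$, $\nu$, $\delta$, $a$ and $M$, while $C_M$ may depend
on $M$.

\subsection{The weights}

Let $h=K\ell$ and $q(z)=\eta^2-(z-z_0)^2$, and define
\begin{equation}\label{0203}
m=h+\frac12\Big(q+\sqrt{q^2+h^2}\Big),\qquad
\kappa=\coth\frac zh\,\coth\frac{1-z}h,\qquad \varphi=\frac m\kappa .
\end{equation}
On $[0,1]$ the function $m$ is comparable to $h+\max\{q,0\}$, and $m\le2h$ outside $I$.
Also $\varphi+h$ is comparable to $m$, and
\[
1\le\kappa\le1+\frac{Ch}{\min\{z,1-z\}} .
\]
For $z\in[0,1]$ and $0<\vartheta\le1$ we consider the complex discs
\[
\vartheta D_z=\{\zeta\in\mathbb C~|~|\zeta-z|<\vartheta c_0m(z)\},\qquad D_z=1D_z,
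\]
where $c_0$ is a small constant. On $D_z$ we have
$|q(\zeta)-q(z)|\le\frac14\sqrt{q(z)^2+h^2}$. Hence $m$ is holomorphic there, with
$|m'|\le C$ and $|m(\zeta)-m(z)|\le m(z)/2$. The function $1/\kappa$ is holomorphic and
bounded on $D_z$, because the discs near the plates have radius at most $2c_0h$.
Cauchy's estimates now give
\begin{equation}\label{0204}
|m'|+|\varphi'|\le C,\qquad|m''|+|\varphi''|\le C/m(z)\quad\mbox{on }\tfrac12D_z,
\end{equation}
with $C$ independent of $K$. We also take $c_0$ so small that $c_0m\le\eta/10$.

Let $Z=\varphi\partial_z$ and let $\Phi_\theta$ be its flow. As $\varphi(0)=\varphi(1)=0$,
the map $\Phi_\theta$ is a diffeomorphism of $[0,1]$ for real $\theta$.

\begin{lem}\label{lem:0201}
There is $\theta_0>0$, independent of $h$, such that $\Phi_\theta(z)$ is holomorphic in
$|\theta|\le\theta_0$ for each $z\in[0,1]$, and
\[
\Phi_\theta(z)\in\tfrac14D_z,\qquad|\Phi_\theta'(z)-1|\le\tfrac12,\qquad
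|\Phi_\theta''(z)|\le\frac C{m(z)},\qquad\varphi\circ\Phi_\theta=\varphi\,\Phi_\theta'.
\]
For every function $w$ that is holomorphic on the discs $\frac12D_z$,
\begin{equation}\label{0205}
|Z^nw(z)|\le n!\,\theta_0^{-n}\sup_{|\theta|\le\theta_0}|w(\Phi_\theta(z))| .
\end{equation}
\end{lem}

\begin{proof}
Since $|\varphi|\le Cm(z)$ on $D_z$, the solution of
$\partial_\theta\Phi=\varphi(\Phi)$ stays in $\frac14D_z$ for a complex time
independent of $z$ and $h$. The bounds on the derivatives follow from
$\Phi'_\theta=\exp\int_0^\theta\varphi'(\Phi_{\theta'})\dd\theta'$ and \eqref{0204}. The
last identity holds for every one-dimensional flow. Finally,
$Z^nw=\partial_\theta^n(w\circ\Phi_\theta)|_{\theta=0}$, so \eqref{0205} is Cauchy's
estimate.
\end{proof}

The profile $\bar\rho$ is analytic only near $z_0$, so we regularize it. Let $G$ be a
polynomial times $e^{-x^2}$, with integral one and vanishing moments of orders
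$1,\dots,M$. For a function $w$ on $\mathbb R$ put
\[
w_h(\zeta)=\frac1h\int_{\mathbb R}G\Big(\frac{\zeta-y}h\Big)w(y)\dd y .
\]
This is an entire function, and it is real on $\mathbb R$ if $w$ is real.

\begin{lem}\label{lem:0202}
Let $w$ be smooth on $\mathbb R$ with bounded derivatives, and let it extend
holomorphically to $\{|\zeta-z_0|<3\eta\}$. Then $w_h-w=O(h^M)$ in $C^k(\mathbb R)$ for
every $k$. Moreover, for $\zeta\in D_z$,
\[
|w_h(\zeta)-w(\zeta)|\le C_Mh^M\ \mbox{ if }z\in I,\qquad
|w_h(\zeta)-w(z)|\le C_Mh\ \mbox{ if }z\notin I .
\]
\end{lem}

\begin{proof}
The first assertion follows from Taylor's formula. So does the last one, because
$|\zeta-z|\le h$ when $z\notin I$.

Let $z\in I$, so that $|\zeta-z|\le\eta/10$. Deform the segment $|y-z_0|\le2\eta$ into a
trapezoidal path on which $\mm{Im}\,y=\mm{Im}\,\zeta$ for $|\mm{Re}\,y-z_0|\le8\eta/5$.
On the rest of the contour, $|\mm{Re}(\zeta-y)|\ge\eta/2$ and
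$|\mm{Im}(\zeta-y)|\le\eta/10$, so the kernel is exponentially small. On the horizontal
part, Taylor's formula at $\zeta$ gives $w(\zeta)+O(h^M)$.
\end{proof}

We extend $\bar\rho$ to a function in $C_c^\infty(\mathbb R)$ and apply the lemma to
$\bar\rho$ and $\bar\rho'$. For small $\ell$, the functions $\bar\rho_h$ and
$\bar\rho_h'$ are bounded on the discs $D_z$ independently of $M$, and
$\bar\rho_h\ge\frac12\min_{[0,1]}\bar\rho$ on $[0,1]$.

\subsection{The equations}

Set $T=T^\delta$ and shift time so that $t\in[-T,0]$. With $X=x_1/\ell\in\mathbb T$, we
look for a solution of the form
\begin{equation}\label{0206}
\mf u=(-\ell\psi_z,0,\psi_X),\qquad\rho=\bar\rho_h+\xi,
\end{equation}
where $\psi(t,X,z)$ is odd in $X$ and $\xi(t,X,z)$ is even in $X$. Write
\[
\nl=(\partial_X,\ell\partial_z),\qquad\Delta_\ell=\nl\cdot\nl,\qquad
\{\psi,w\}=\psi_Xw_z-\psi_zw_X .
\]
Then $\mf u\cdot\nabla=\{\psi,\cdot\}$ and $\mu\Delta=\nu\Delta_\ell$. Taking the curl
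of the momentum equation, we obtain for $U=(\psi,\xi)$ the problem
\begin{equation}\label{0207}
\mathcal P\psi=\nl\cdot F(U),\qquad\xi_t=f(U),\qquad\psi=\psi_z=0\mbox{ at }z=0,1,
\end{equation}
where
\begin{equation}\label{0208}\begin{aligned}
\mathcal P\psi&=-\nl\cdot(\bar\rho_h\nl\psi_t)+\nu\Delta_\ell^2\psi,\\
F(U)&=(g\xi,0)+\xi\nl\psi_t+(\bar\rho_h+\xi)\{\psi,\nl\psi\},\\
f(U)&=-\bar\rho_h'\psi_X-\{\psi,\xi\}.
\end{aligned}\end{equation}
Conversely, a weak solution of \eqref{0207} gives a distributional solution of
\eqref{0101}. Indeed, a divergence-free test field may be averaged over the symmetries
of \eqref{0206}. Its planar part then has the form $(-\ell\chi_z,0,\chi_X)$ with
$\chi\in H^2_0$ odd in $X$.

\section{Construction of approximate solutions}\label{sec:03}

Choose a smooth function $r$ on $\mathbb R$ with bounded derivatives, such that
$r(z)=z$ for $|z-z_0|\le3\eta$ and $|r-z_0|\le4\eta$ everywhere. By Lemma
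\ref{lem:0202}, $r_h$ maps every $D_z$ into $\mathcal U$. Hence
\[
\tilde\rho=\bar\rho\circ r_h,\qquad\tilde\beta=\bar\rho'\circ r_h,\qquad
\tilde\lambda=\lambda\circ r_h
\]
are holomorphic on all the discs, are bounded independently of $M$, and satisfy the
analogues of \eqref{0201} and \eqref{0202}. The envelope of the fingers will be
\[
A=e^{-1/m}.
\]
We fix $\Lambda_2\in(\Lambda,\Lambda_1)$.

\begin{pro}\label{pro:0301}
Let $J,M\ge2$ and $0<a\le1$. There are functions $U^\app=(\psi^\app,\xi^\app)$, $R_1$
and $R_2$, defined for $t\le0$, such that
\begin{equation}\label{0301}
\mathcal P\psi^\app=\nl\cdot F(U^\app)+\partial_XR_1,\qquad\xi^\app_t=f(U^\app)+R_2 .
\end{equation}
They are trigonometric polynomials in $X$ of degree at most $3J$ and are holomorphic on
the discs $D_z$. The function $\psi^\app$ is odd in $X$ and the others are even. They
have the following properties, where the constants may depend on $J$.
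\begin{enumerate}
\item[(1)] $U^\app$ and $R_2$ vanish to second order at $z=0,1$.
\item[(2)] On $\frac12D_z$, each derivative of $U^\app$ in $(t,X,z)$, including that of
order zero, is bounded by $Cae^{\Lambda_2t}m(z)^2$.
\item[(3)] On $\frac12D_z$,
$|R_1|+|R_2|\le\big(Ca^{J+1}e^{(J+1)\Lambda t}+C_M\ell^M\big)m(z)^2$.
\item[(4)] For $z\in[0,1]$ and $-1\le t\le0$,
\[
(\psi^\app_X,\xi^\app)=ae^{\tilde\lambda t}A\cos X\,
\big(1,-\tilde\beta/\tilde\lambda\big)+O(a^2)+O(C_M\ell^2).
\]
\end{enumerate}
\end{pro}

\begin{proof}
Call a family of functions \emph{flat} if it is a polynomial in $t$ and a trigonometric
polynomial in $X$, of degrees independent of $\ell$, whose coefficients are holomorphic
on each $D_z$ and are $O(e^{-c/m(z)})$ on $\vartheta D_z$ for each $\vartheta<1$. The
function $A$ is flat. Flatness is preserved by products and by multiplication with
functions that are holomorphic and bounded on the discs. It is also preserved by
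$\partial_z$, since Cauchy's estimate only costs a factor $1/m$.

We first replace $\bar\rho_h$ by $\tilde\rho$ and $\bar\rho_h'$ by $\tilde\beta$ in
\eqref{0208}. The resulting equations are polynomial in $\ell^2$, and we insert
\begin{equation}\label{0302}
\tilde U=\sum_{j=1}^J\sum_{k=0}^Ma^j\ell^{2k}e^{j\tilde\lambda(z)t}U_{jk}(t,X,z),
\qquad U_{10}=A\big(\sin X,-\tilde\beta\tilde\lambda^{-1}\cos X\big).
\end{equation}
We claim that flat functions $U_{jk}$, of degree at most $j$ in $X$, can be chosen so
that the coefficient of $a^j\ell^{2k}$ in the equations vanishes for $j\le J$ and
$k\le M$.

Let $(p\sin nX,y\cos nX)$ be the $n$-th Fourier component of $U_{jk}$. The equations
for it are
\[
n^2\tilde\rho(\partial_t+j\tilde\lambda)p+\nu n^4p+gny=s_1,\qquad
(\partial_t+j\tilde\lambda)y+n\tilde\beta p=s_2 .
\]
Here $s_1$ and $s_2$ are flat and depend only on terms with smaller $j$, or with the
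same $j$ and smaller $k$. If $n=0$, only the second equation is present. It has a flat
solution because $|\tilde\lambda|\ge\Lambda_1$. If $n\ge1$, we eliminate $y$ and get
\[
n^2P_n(j\tilde\lambda+\partial_t)p=(\partial_t+j\tilde\lambda)s_1-gns_2,\qquad
P_n(x):=\tilde\rho x^2+\nu n^2x-g\tilde\beta .
\]
For $j\ge2$, \eqref{0201} gives
\[
P_n(j\tilde\lambda)=(j^2-1)\tilde\rho\tilde\lambda^2+(jn^2-1)\nu\tilde\lambda ,
\]
whose real part is bounded below by \eqref{0202}. So the equation has a flat solution.
For $j=1$ only $n=1$ occurs. Then $P_1(\tilde\lambda)=0$, while
$P_1'(\tilde\lambda)=2\tilde\rho\tilde\lambda+\nu$ is bounded away from zero. So there is
again a flat solution, of one degree higher in $t$. For $(j,k)=(1,0)$ the sources
vanish, and $U_{10}$ is a solution. This proves the claim. The bounds for the $U_{j0}$
do not depend on $M$.

Now let $U^\app=\kappa^{-2}\tilde U$. The error in the first equation of \eqref{0207} is
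odd in $X$, so it has the form $\partial_XR_1$. Property (1) is clear. Properties (2)
and (4) follow from \eqref{0302} and $\mm{Re}\,\tilde\lambda\ge\Lambda_1$, because the
terms with $k\ge1$ carry a factor $C_M\ell^2$.

The errors come from three sources. The terms with $j>J$ give the first term in (3).
The terms with $k>M$ contribute to the second. The remaining errors are bounded
multiples of flat functions, times $\bar\rho_h-\tilde\rho$, $\bar\rho_h'-\tilde\beta$,
$1-\kappa^{-2}$ or derivatives of these. On discs centered in $I$ these three functions
are $O(C_M\ell^M)$, by Lemma \ref{lem:0202} and \eqref{0203}. On the other discs flat
functions are $O(e^{-c/h})$. Negative powers of $m$ produced by derivatives are
absorbed by flatness. This proves (3).
\end{proof}

\section{Linear estimates}\label{sec:04}

For functions on $\mathbb T\times(0,1)$ and $p\ge0$ we set
\[
|w|_p=\|m^{-3/2}\kappa^pw\|_{L^2(\mathbb T\times(0,1))}.
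\]
These norms increase with $p$, which measures vanishing at the plates. Let
$\psi\in H_0^2$ be odd in $X$. We apply Hardy's inequalities of first and second order
near $z=0,1$, where $m$ is comparable to $h$, together with Poincar\'e's inequality in
$X$. This gives
\begin{equation}\label{0401}
|\psi|_1\le C|\nl\psi|_0,\qquad|\psi|_2+|\nl\psi|_1\le C|\nl^2\psi|_0 .
\end{equation}

Let $\mathcal Z=(\partial_X,Z)$. These two vector fields commute. For a function of
$(t,X,z)$, an integer $j\ge1$ called its \emph{index}, and $\sigma\ge0$, we define
\[
\tn w_p=\sum_{\alpha\in\mathbb N_0^2}\frac{\sigma^{|\alpha|}}{\alpha!}
\sum_{|\beta|\le5}\big\|e^{-j\Lambda t}|\mathcal Z^{\alpha+\beta}w|_p\big\|_{L^2(-T,0)} .
\]
We define $\sn w_p$ in the same way, with $L^\infty(-T,0)$ in place of $L^2(-T,0)$. Note
that
\begin{equation}\label{0402}
\tn{w_X}_p+\tn{Zw}_p=\partial_\sigma\tn w_p .
\end{equation}
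For $U=(\psi,\xi)$ of index $j$, put
\begin{equation}\label{0403}\begin{aligned}
\mathcal N_j[U](\sigma)={}&j\big(\tn\psi_1+\tn{\nl\psi}_0+\tn\xi_1\big)
+j^{1/2}\big(\tn{\psi_X}_1+\tn{\nl^2\psi}_0\big)\\
&+\tn{\nl\psi_t}_0+\tn{\psi_X}_{3/2}+\sn\psi_{3/2}+\sn{\nl\psi}_{1/2}+\sn\xi_1 .
\end{aligned}\end{equation}
A \emph{source} is a pair $S=(F,f)$ in which $F_1$ and $f$ are even in $X$ and $F_2$ is
odd. We denote by $\mathcal GS=(\psi,\xi)$ the solution of
\begin{equation}\label{0404}
\mathcal P\psi=\nl\cdot F,\qquad\xi_t=f,\qquad\psi=\psi_z=0\mbox{ at }z=0,1,\qquad
(\psi,\xi)|_{t=-T}=0 .
\end{equation}

\begin{pro}\label{pro:0401}
There are $K\ge1$, $\sigma_0\in(0,\theta_0/4]$ and $C$, independent of $j$, $T$ and
$\ell$, such that for $0\le\sigma\le\sigma_0$ and every source of index $j$,
\[
\mathcal N_j[\mathcal GS](\sigma)\le C\big(\tn F_0+\tn f_1\big).
\]
\end{pro}

\begin{proof}
We have $\xi=\int_{-T}^tf\dd t'$, and Young's inequality for convolutions gives
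$j\tn\xi_1+\sn\xi_1\le C\tn f_1$.

To treat $\psi$, extend $F$ by zero outside $(-T,0)$. Take the Laplace transform in $t$,
with variable $\tau$ and $\mm{Re}\,\tau\ge j\Lambda$, and the Fourier series in $X$. By
parity, only the modes $|n|\ge1$ occur in $\psi$. In the first two steps we fix $\tau$
and $n$, write $\psi$ and $F$ for the transforms, and set $\omega=|\tau|+n^2$.

\emph{Step 1: the weighted resolvent estimate.} The problem is to find $\psi\in H^2_0$
such that for all $\chi\in H_0^2$,
\begin{equation}\label{0405}
\mathfrak a(\psi,\chi):=\int\big(\tau\bar\rho_h\nl\psi\cdot\overline{\nl\chi}
+\nu\Delta_\ell\psi\,\overline{\Delta_\ell\chi}\big)=-\int F\cdot\overline{\nl\chi}.
\end{equation}
Let $\|\psi\|_*^2=\omega\|\nl\psi\|_{L^2}^2+\|\nl^2\psi\|_{L^2}^2$. On $H_0^2$ we have
\[
\|\Delta_\ell\psi\|_{L^2}=\|\nl^2\psi\|_{L^2}\ge|n|\,\|\nl\psi\|_{L^2}
\ge n^2\|\psi\|_{L^2}.
\]
Since $\mm{Re}\,\tau>0$, it follows that $|\mathfrak a(\psi,\psi)|\ge c\|\psi\|_*^2$. By
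\eqref{0204}, $\ell|m'|/m\le C/K$ and $\ell^2|m''|/m\le C/K^2$. Therefore
\[
|\mathfrak a(m^{3/2}\psi,m^{-3/2}\chi)-\mathfrak a(\psi,\chi)|
\le CK^{-1}\|\psi\|_*\|\chi\|_* .
\]
We fix $K$ so large that the conjugated form is still coercive. The Lax--Milgram
theorem then shows that $\mathfrak a$ defines an isomorphism, with uniform bounds, from
$H^2_0$ normed by $\|m^{-3/2}\cdot\|_*$ onto the dual of $H_0^2$ normed by
$\|m^{3/2}\cdot\|_*$. In particular,
\begin{equation}\label{0406}
[\psi]:=\omega|\nl\psi|_0+\omega^{1/2}|\nl^2\psi|_0\le C|F|_0 .
\end{equation}

\emph{Step 2: derivatives along $Z$.} For real $\theta$ we change variables by
$\Phi_\theta$ in \eqref{0405}. The function $\psi\circ\Phi_\theta$ solves the same
problem with source $F\circ\Phi_\theta$, except that $\partial_z$, $\bar\rho_h$ and
$\mm dz$ are replaced by $(\Phi_\theta')^{-1}\partial_z$, $\bar\rho_h\circ\Phi_\theta$ and
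$\Phi'_\theta\dd z$. The coefficients of the new problem are polynomials in
\[
\bar\rho_h\circ\Phi_\theta,\qquad(\Phi_\theta')^{\pm1},\qquad\ell\Phi_\theta'' .
\]
By Lemma \ref{lem:0201}, these are holomorphic in $|\theta|\le\theta_0$ and uniformly
bounded in $L^\infty(0,1)$. By Step 1 and a Neumann series, the solution operator is
holomorphic and uniformly bounded in a smaller disc whose radius does not depend on
$\ell$, $\tau$ or $n$. Hence
\[
\psi\circ\Phi_\theta=\sum_{k\ge0}\theta^k\mathcal R_k(F\circ\Phi_\theta),\qquad
[\mathcal R_kF]\le C_1^{k+1}|F|_0 .
\]
Differentiating at $\theta=0$, we find that $Z^i\psi\in H_0^2$ and
\begin{equation}\label{0407}
\frac{[Z^i\psi]}{i!}\le\sum_{k=0}^iC_1^{k+1}\frac{|Z^{i-k}F|_0}{(i-k)!}.
\end{equation}
The functions $(\nl\psi)\circ\Phi_\theta$ and $(\nl^2\psi)\circ\Phi_\theta$ are linear
combinations of the corresponding derivatives of $\psi\circ\Phi_\theta$ and of lower
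ones, with coefficients of the same kind. So, after increasing $C_1$, the bound
\eqref{0407} also holds when $Z^i$ acts after $\nl$ or $\nl^2$.

\emph{Step 3: return to the time variable.} By \eqref{0401} and the Cauchy--Schwarz
inequality, $[\psi]$ dominates a constant multiple of
\[\begin{aligned}
&\omega\big(|\psi|_1+|\nl\psi|_0\big)+\omega^{1/2}\big(|\psi_X|_1+|\nl^2\psi|_0\big)\\
&\qquad+|\psi_X|_2+\omega^{3/4}\big(|\psi|_{3/2}+|\nl\psi|_{1/2}\big).
\end{aligned}\]
The same is true after applying $Z^i$, as in Step 2, and $\partial_X$ commutes with the
problem. We take the $L^2$ norm of \eqref{0407} over $n$ and over the line
$\mm{Re}\,\tau=j\Lambda$. Since $\omega\ge|\tau|\ge j\Lambda$, Plancherel's theorem
controls all the $L^2$ norms in time that occur in \eqref{0403}. It also controls the
two $L^\infty$ norms, because $|\tau|^{-3/4}$ is square integrable on that line,
uniformly in $j$. The estimates hold in the whole half-plane
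$\mm{Re}\,\tau\ge j\Lambda$, so $\psi$ vanishes for $t\le-T$.

It remains to sum. By \eqref{0407}, the power series in $\sigma$ formed with $\psi$ is
dominated coefficientwise by the one formed with $F$, multiplied by
$C/(1-C_1\sigma)$. This relation may be differentiated five times in $\sigma$, which
accounts for the index $\beta$. Any $\sigma_0\le\min\{\theta_0/4,1/(2C_1)\}$ will do.
\end{proof}

\section{Nonlinear estimates}\label{sec:05}

From now on $0\le\sigma\le\sigma_0$. A product of functions of indices $i$ and $j$ is
measured with the index $i+j$. All constants in this section are independent of the
indices.

\begin{lem}\label{lem:0501}
Let $e\in\{0,1\}$ and $p,p',p''\ge0$ with $p+p'\ge p''+e+\frac12$. Suppose that $b(z)$
satisfies $|Z^nb|\le Cn!\,\theta_0^{-n}\kappa^e/m$ for all $n\ge0$. Then, for
$Y,Y'\in\{\partial_X,Z\}$,
\begin{align}
\tn{b\,w\,w'}_{p''}&\le C\sn w_p\tn{w'}_{p'},\label{0501}\\
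\tn{b\,(Yw)(Y'w')}_{p''}&\le C\sn w_p\tn{Y'w'}_{p'}+C\tn{Yw}_p\sn{w'}_{p'}.\label{0502}
\end{align}
\end{lem}

\begin{proof}
In the variable $y$ defined by $\mm dy=\mm dz/\varphi$, we have $Z=\partial_y$, and
$|w|_p$ is the norm of $\varphi^{1/2}m^{-3/2}\kappa^pw$ in
$L^2(\mathbb T\times\mathbb R)$. By \eqref{0204}, the first two $Z$-derivatives of
$\ln\varphi$ and $\ln m$ are bounded. The embedding $H^2\hookrightarrow L^\infty$
therefore gives the pointwise bound
\begin{equation}\label{0503}
|w(X,z)|\le Cm\,\kappa^{1/2-p}\sum_{|\beta|\le2}|\mathcal Z^\beta w|_p .
\end{equation}
Consequently
\[
|m^{-1}\kappa^eww'|_{p''}\le C|w'|_{p'}\sum_{|\beta|\le2}|\mathcal Z^\beta w|_p ,
\]
and the same holds with the roles of $(w,p)$ and $(w',p')$ exchanged.

Now apply Leibniz's rule. The sum over $\alpha$ factorizes into three power series, and
the one for $b$ converges because $\sigma\le\theta_0/4$. Of the at most five
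derivatives in $\mathcal Z^\beta$, one of the two unknown factors receives at most two.
We estimate that factor by \eqref{0503}. It then carries at most four derivatives in
\eqref{0501}, and at most five in \eqref{0502} if we count $Y$ or $Y'$. In \eqref{0502}
we take this same factor in $L^\infty$ in time, and in \eqref{0501} we always take $w$
in $L^\infty$ in time.
\end{proof}

By Lemma \ref{lem:0201}, the hypothesis on $b$ holds with $e=1$ for $b=1/\varphi$, and
with $e=0$ for $b=1/(\varphi+h)$ and $b=1$. Also, multiplication by $\bar\rho_h$ or
$\bar\rho_h'$ is bounded for all the norms $\tn\cdot_p$, by \eqref{0205} and Leibniz's
rule.

The transport term can be written as
\begin{equation}\label{0504}
\{\psi,w\}=\frac{\psi_X\,Zw}\varphi-\frac{Z\psi\;w_X}{\varphi+h}
-K\frac{(\ell\psi_z)\,w_X}{\varphi+h}.
\end{equation}
No negative power of $\ell$ appears here other than through the weights. We apply
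\eqref{0502} to the first two terms, with $p=\frac32$ and $p=1$, and we apply
\eqref{0501} to the third, with $p=\frac12$. In view of \eqref{0402}, this gives for
$p'\in\{0,1\}$
\begin{equation}\label{0505}\begin{aligned}
\tn{\{\psi,w\}}_{p'}\le{}&C\big(\sn\psi_{3/2}+\sn{\nl\psi}_{1/2}\big)\,
\partial_\sigma\tn w_{p'}\\
&+C\big(\tn{\psi_X}_{3/2}+\partial_\sigma\tn\psi_1\big)\sn w_{p'} .
\end{aligned}\end{equation}

We absorb the derivative in $\sigma$ by using norms of Nagumo type (see \cite{W}). For
$U$ and $S=(F,f)$ of index $j$, let
\[\begin{aligned}
\|U\|_{\mathcal X_j}&=\sup_{0\le\sigma<\sigma_0}(1-\sigma/\sigma_0)^{j-1}
\mathcal N_j[U](\sigma),\\
\|S\|_{\mathcal Y_j}&=\sup_{0\le\sigma<\sigma_0}(1-\sigma/\sigma_0)^{j-1}
\big(\tn F_0+\tn f_1\big).
\end{aligned}\]
The Banach spaces $\mathcal X_j$ and $\mathcal Y_j$ consist of the pairs with finite
norm which have the parities fixed above. In $\mathcal X_j$ we also require
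$\psi(t)\in H^2_0$ for almost every $t$. Proposition \ref{pro:0401} gives
\begin{equation}\label{0506}
\|\mathcal GS\|_{\mathcal X_j}\le C\|S\|_{\mathcal Y_j}.
\end{equation}
Next we split $(F(U),f(U))=LU+B(U,U)+Q(U,U,U)$, where
\[\begin{aligned}
LU&=\big((g\xi,0),\,-\bar\rho_h'\psi_X\big),\\
B(U,U')&=\big(\xi\nl\psi'_t+\bar\rho_h\{\psi,\nl\psi'\},\,-\{\psi,\xi'\}\big),\\
Q(U,U',U'')&=\big(\xi\{\psi',\nl\psi''\},\,0\big).
\end{aligned}\]
Here the primes on $U$, $\psi$ and $\xi$ only label different functions.

\begin{pro}\label{pro:0501}
For all $i,j,k\ge1$,
\[\begin{aligned}
\|LU\|_{\mathcal Y_j}&\le Cj^{-1/2}\|U\|_{\mathcal X_j},\\
\|B(U,U')\|_{\mathcal Y_{i+j}}&\le C\|U\|_{\mathcal X_i}\|U'\|_{\mathcal X_j},\\
\|Q(U,U',U'')\|_{\mathcal Y_{i+j+k}}&\le
C\|U\|_{\mathcal X_i}\|U'\|_{\mathcal X_j}\|U''\|_{\mathcal X_k}.
\end{aligned}\]
\end{pro}

\begin{proof}
The first bound is immediate from \eqref{0403}.

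Let $U$ have index $j$, and let $H(\sigma)$ be one of $\tn\psi_1$, $\tn{\nl\psi}_0$ and
$\tn\xi_1$. These are exactly the quantities that will be differentiated in
\eqref{0505}, and they carry the factor $j$ in \eqref{0403}. The function $H$ is
nonnegative and convex. With $\sigma'=\sigma+(\sigma_0-\sigma)/(j+1)$ we therefore have
\[
\partial_\sigma H(\sigma)\le\frac{H(\sigma')}{\sigma'-\sigma}
\le\frac{j+1}{j\sigma_0}\Big(1+\frac1j\Big)^{j-1}
\frac{\|U\|_{\mathcal X_j}}{(1-\sigma/\sigma_0)^{j}}
\le\frac{C\|U\|_{\mathcal X_j}}{(1-\sigma/\sigma_0)^{j}} .
\]
Now use \eqref{0505} with $(w,p')=(\nl\psi',0)$ and with $(w,p')=(\xi',1)$. Each term on
its right-hand side contains at most one derivative in $\sigma$. So the total power of
$(1-\sigma/\sigma_0)^{-1}$ is at most $(i-1)+(j-1)+1=i+j-1$, as required. The products
with $\xi$ in $B$ and $Q$ are covered by \eqref{0501} with $b=1$, $p=1$ and
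$p'=p''=0$, which costs no derivative.
\end{proof}

\section{Proof of the anomalous dissipation}\label{sec:06}

We correct the approximate solution of Proposition \ref{pro:0301} to an exact one.

\emph{Step 1: size of the approximate solution and of its error.} Let $w$ be a
trigonometric polynomial in $X$ of degree at most $3J$, which is holomorphic and
bounded by $m(z)^2$ on each $\frac12D_z$. Suppose that it vanishes to order
$p\in\{0,1,2\}$ at $z=0,1$. The flow $\Phi_\theta$ fixes these two points and has
bounded derivative. By Schwarz's lemma,
$|w\circ\Phi_\theta|\le Cm^2\kappa^{-p}$ for $|\theta|\le\theta_0$. Then \eqref{0205}
gives
\[
\sum_\alpha\frac{\sigma_0^{|\alpha|}}{\alpha!}\sum_{|\beta|\le5}
|\mathcal Z^{\alpha+\beta}w|_p\le C .
\]
We apply this to the functions in Proposition \ref{pro:0301} and integrate in time.
With $R=((R_1,0),R_2)$ and $C$ depending on $J$, we obtain
\[
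\|U^\app\|_{\mathcal X_1}\le Ca,\qquad
\|R\|_{\mathcal Y_J}\le Ca^{J+1}+C_M\ell^Me^{J\Lambda T}.
\]
By assumption $e^{\Lambda T}=1/\delta\le\mu^{-N}\le(\nu_0\ell^2)^{-N}$. We shall take
$M=2NJ+1$. Then, once $a$ is fixed and $\ell$ is small,
\begin{equation}\label{0601}
\|R\|_{\mathcal Y_J}\le Ca^{J+1}.
\end{equation}

\emph{Step 2: the correction.} Let $\mathbb X$ be the Banach space of sequences
$\mf V=(V_j)_{j\ge J}$ with norm
$\|\mf V\|=\sum_{j\ge J}\|V_j\|_{\mathcal X_j}$. Put $V_1=U^\app$, and $V_j=0$ for
$1<j<J$. Define $\mathcal T\mf V$ by
\[
(\mathcal T\mf V)_j=\mathcal G\Big(LV_j+\sideset{}{'}\sum_{i+k=j}B(V_i,V_k)
+\sideset{}{'}\sum_{i+k+l=j}Q(V_i,V_k,V_l)-\mf 1_{\{j=J\}}R\Big)
\]
for $j\ge J$. The primed sums omit the terms in which all indices equal one. By
\eqref{0506}, \eqref{0601} and Proposition \ref{pro:0501}, we have
$\|\mathcal T\mf 0\|\le Ca^{J+1}$. For $\|\mf V\|,\|\mf V'\|\le a$ they also give
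\[
\|\mathcal T\mf V-\mathcal T\mf V'\|\le\big(C_2J^{-1/2}+Ca\big)\|\mf V-\mf V'\|,
\]
where $C_2$ is independent of $J$.

We fix $J\ge2$ so that $C_2J^{-1/2}\le\frac14$, and then take $a$ small. Neither choice
depends on $N$, $s$, $\delta$ or $\mu$. The map $\mathcal T$ is now a contraction of the
ball of radius $a$, and its fixed point satisfies $\|\mf V\|\le Ca^{J+1}$.

Since $t\le0$, the norms at $\sigma=0$ increase with the index. Hence the series
$V=\sum_{j\ge J}V_j$ converges, with
\begin{equation}\label{0602}
\mathcal N_J[V](0)\le Ca^{J+1}.
\end{equation}
The series of sources converges absolutely in the same sense. Summing the equations for
the $V_j$ and adding \eqref{0301}, we see that $U=U^\app+V$ solves \eqref{0207} on
$(-T,0)$, with $U(-T)=U^\app(-T)$.

\emph{Step 3: the solution of the original problem.} Define $(\rho,\mf u)$ by
\eqref{0206}. By \eqref{0503} and \eqref{0602}, the contribution of $V$ to
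$(\xi,\nl\psi)$ is bounded pointwise by $Ca^{J+1}e^{J\Lambda t}$. Together with
Proposition \ref{pro:0301}(2), this gives
\begin{equation}\label{0603}
\|(\xi,\mf u)(t)\|_{L^\infty}\le Cae^{\Lambda t},\qquad-T\le t\le0 .
\end{equation}
In particular $\rho$ is bounded away from zero if $a$ is small.

For fixed $\ell$, the bound \eqref{0602} also shows that
$\mf u\in H^1(-T,0;L^2)\cap L^2(-T,0;H_0^1)$ and $\rho\in L^\infty(-T,0;H^1)$. So we may
test the momentum equation with $\mf u$, and \eqref{0104} holds with equality. The data
at $t=-T$ are smooth and planar. By (F2), $(\rho,\mf u)$ is the restriction of the
global strong solution, and no other weak solution has these data.

The initial perturbation consists of $\bar\rho_h-\bar\rho$ and the functions obtained
from $U^\app(-T)$. By Lemma \ref{lem:0202}, the former is $O(\ell^M)=O(\delta)$ in
$C^s$. By Proposition \ref{pro:0301}(2), the latter are $O(\delta\ell^{-k})$ in $C^k$,
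since each derivative in $x_1$ costs a factor $1/\ell$. This proves \eqref{0106}.
Likewise \eqref{0603} gives \eqref{0107} after shifting time back.

\emph{Step 4: the lower bounds.} Let $-1\le t\le0$. Proposition \ref{pro:0301}(4) and
the pointwise bound on $V$ show that for small $\ell$,
\[
(u_3,\xi)=ae^{\tilde\lambda t}A\cos X\,\big(1,-\tilde\beta/\tilde\lambda\big)+O(a^2)
\]
uniformly. We have $A\ge c$ for $|z-z_0|\le\eta/2$, and
$\tilde\beta/\tilde\lambda\ge c$ on $[0,1]$ by \eqref{0201}. Since $u_3=\psi_X$ has zero
mean in $X$, Poincar\'e's inequality gives
\[\begin{aligned}
\mu\int_{\mathbb T^2\times I}|\partial_{x_1}u_3|^2\dd\mf x
&=2\pi\nu\int_I\!\int_{\mathbb T}|\partial_Xu_3|^2\dd X\dd z\\
&\ge2\pi\nu_0\int_I\!\int_{\mathbb T}u_3^2\dd X\dd z\ge ca^2-Ca^3 .
\end{aligned}\]
For the same reason $\bar\rho_h-\bar\rho$ is orthogonal to $u_3$, and so
\[
-\int_\Omega\varrho u_3\dd\mf x=-\int_\Omega\xi u_3\dd\mf x\ge ca^2-Ca^3 .
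\]
We fix $a$ so small that $Ca\le c/2$, and set $\varepsilon=ca^2/2$. This proves
\eqref{0108}, and with it Theorem \ref{thm:0101}. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor:0101}]
For the first assertion take $N=s=1$ and $\delta=\max\{\mu,e^{-\Lambda T_\mu}\}$. Then
$\delta\to0$ and $T^\delta\le T_\mu$, and we integrate \eqref{0108} in time.

For the second assertion take $N=s$ and $\delta=\mu^s$. For each fixed $s$ the data tend
to zero in $C^s$, and $T^\delta=s\Lambda^{-1}\ln(1/\mu)\le T_\mu$ for small $\mu$. Since
$\varepsilon$ does not depend on $s$, it suffices to let $s\to\infty$ slowly enough as
$\mu\to0$.
\end{proof}

\section{Proof of the absence of anomalous dissipation}\label{sec:07}

(1) By (F1), $\rho$ keeps the upper and lower bounds of $\rho_0$, and
\[
\frac12\|\varrho(t)\|_{L^2}^2=\frac12\|\varrho_0\|_{L^2}^2
-\int_0^t\!\!\int_\Omega\bar\rho'\varrho u_3\dd\mf x\dd s .
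\]
We add this identity to \eqref{0104} and apply Gronwall's inequality. No constant in
this argument involves $\mu$.

(2) The horizontal mean of $u_3$ vanishes, so the transport equation gives
\[
-\int_0^t\!\!\int_\Omega\varrho u_3\dd\mf x\dd s
=\int_\Omega(\rho_0-\rho(t))x_3\dd\mf x .
\]
Let $\rho_0^*$ be the rearrangement of $\rho_0$ which is a nonincreasing function of
$x_3$. By (F1) and the Hardy--Littlewood inequality,
$\int_\Omega\rho(t)x_3\dd\mf x\ge\int_\Omega\rho_0^*x_3\dd\mf x$. Rearrangement is a
contraction in $L^1$ \cite[Chapter 3]{LL}, and it leaves the nonincreasing profile
$\bar\rho$ unchanged. Hence
\[
\int_\Omega(\rho_0-\rho(t))x_3\dd\mf x\le\|\rho_0-\bar\rho\|_{L^1}
+\|\bar\rho-\rho_0^*\|_{L^1}\le2\|\varrho_0\|_{L^1}.
\]
We insert this in \eqref{0104} and let $t\to\infty$. This completes the proof of Theorem
\ref{thm:0102}. \hfill$\Box$

\end{document}
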